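\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Hl}{\{ H_\lambda\}_{\lambda \in \Lambda}}
\newcommand{\h}{\hookrightarrow_h}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\renewcommand{\d}{{\rm d}}
\newcommand{\hd}{\widehat{\d}}
\renewcommand{\ll}{\langle\hspace{-.7mm}\langle}
\newcommand{\rr}{\rangle\hspace{-.7mm}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Common quotients of acylindrically hyperbolic groups]
{A short proof of the common quotient theorem for acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minasyan and Osin showed that countably many countable acylindrically hyperbolic groups always share a finitely generated acylindrically hyperbolic quotient. We give a short proof which requires neither small cancellation theory over hyperbolic spaces nor any control of hyperbolicity constants. Our tool is a normal form in which every triangle freely reduces, up to conjugation, to a word of length at most $18$. With its help the theorem follows from one count of edges in a van Kampen diagram.
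\end{abstract}

\maketitle

\section{Introduction}

Let a group $G$ act by isometries on a metric space. The action is \emph{acylindrical} if to each $\e>0$ there correspond $R,N>0$ such that any two points at distance at least $R$ are both moved by at most $\e$ by no more than $N$ elements of $G$. Following \cite{Osi16}, one calls $G$ \emph{acylindrically hyperbolic} if it has such an action on a hyperbolic space with more than two limit points. Non-elementary hyperbolic groups, most mapping class groups, and $Out(F_n)$ for $n\ge 2$ are the standard examples.

Hull \cite{Hull} showed that a pair of finitely generated groups in this class has a common quotient in the same class. Minasyan and Osin extended this to infinite families, and the purpose of this note is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{MO19}}]\label{main}
Let $G_1,G_2,\ldots$ be countable acylindrically hyperbolic groups. Then there is a $2$-generated acylindrically hyperbolic group $Q$ which is a quotient of every $G_k$.
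\end{thm}

The theorem yields acylindrically hyperbolic groups with strong fixed point properties \cite{MO19} and, by recent work of Sauer and Schesler \cite{SS}, an acylindrically hyperbolic group of non-uniform exponential growth.

The proof in \cite{MO19} has two main components. The first is the small cancellation theory of Olshanskii, Osin and Hull \cite{Ols93,Osi10,Hull}, whose arguments are adapted there to infinite sets of relators. That theory needs a single hyperbolic Cayley graph of the free product $G_1\ast G_2\ast\cdots$. Accordingly, the second component is a construction, using a criterion of Kapovich and Rafi \cite{KR}, of hyperbolically embedded subgroups with a universal hyperbolicity constant.

We use neither component. Instead we give each factor a \emph{tripod structure}: a normal form, over an infinite generating set, in which the sides of any triangle cancel letter by letter outside a centre of length at most $18$. This property passes at once to free products. Its advantage is that a conjugating element costs a bounded number of triangles, however long it is. Thus a word of length $L$ which is a product of $m$ conjugates of our relators bounds a diagram with $m$ relator faces and at most $L+4m$ small faces. If $m$ is minimal, the small faces and the boundary must cover almost the whole perimeter of every relator face. This forces $m\le 2L/5$, and the theorem follows.

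Several of the ideas come from earlier work. From \cite{MO19} we keep the outline of the construction of $Q$: it is a quotient of a free product, and one subgroup is shown to survive as a hyperbolically embedded subgroup. The shape of the relators is that of \cite{Osi10,Hull,MO19}. Normal forms that cancel exactly outside the centre of a triangle go back to the canonical representatives of Rips and Sela \cite{RS}. The closest analogues of ours are the separating cosets of Hull and Osin \cite[Lemma 3.9]{HO} and the standard paths of Bestvina, Bromberg, Fujiwara and Sisto \cite[Lemma 3.6]{BBFS}. Chifan, Ioana, Osin and Sun \cite{CIOS} simplify small cancellation theory in a different way, by means of attracting geodesics; our Lemma \ref{corner} is in a similar spirit.

Section 2 lists all the results that we quote. In Section 3 we define tripod structures and carry out the count described above. Such structures are constructed in Section 4, and Theorem \ref{main} is proved in Section 5.

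\section{Preliminaries}

All generating sets are closed under inversion. Let $S$ be a generating set of a group, with $1\notin S$. A \emph{word} is a finite sequence of elements of $S$, and $\equiv$ denotes equality of words. The inverse of $s_1\ldots s_n$ is $s_n^{-1}\ldots s_1^{-1}$; in particular, an involution is its own inverse letter. Two words are \emph{freely equal} if they differ by insertions and deletions of subwords $ss^{-1}$. A \emph{conjugate} of a word $W$ is a word $UWU^{-1}$.

A \emph{diagram} is a finite connected graph in the plane whose oriented edges are labelled by letters, so that reversing an edge inverts its label. Its \emph{faces} are the bounded complementary regions. Labels of faces and the boundary label are defined up to cyclic permutation and inversion. We use van Kampen's lemma in the following form (see \cite[Ch. V, \S 1]{LS}); its usual proof by folding is not affected by self-inverse letters.

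\begin{lem}\label{vK}
\begin{enumerate}
\item[(a)] The boundary label of a diagram is freely equal to a product of conjugates of the labels of its faces, one for each face.
\item[(b)] A word freely equal to a product of conjugates of $R_1,\ldots,R_n$ is the boundary label of a diagram whose faces are labelled by words $R_i$, each index $i$ being used at most once.
\end{enumerate}
\end{lem}

Next comes the isoperimetric criterion for hyperbolicity \cite[Ch. III.H, \S 2]{BH}. The generating set may be infinite.

\begin{thm}\label{iso}
Let $Q$ be a group generated by $S$. Suppose that, for some constant $C$, every word of length $L$ representing $1$ in $Q$ is the boundary label of a diagram with at most $CL$ faces, each labelled by a word of length at most $C$ representing $1$ in $Q$. Then the Cayley graph $\Gamma(Q,S)$ is hyperbolic.
\end{thm}

Now let $\Hl$ be subgroups of a group $G$ which, together with a subset $X$, generate $G$. Let $\Gamma$ be the Cayley graph of $G$ over the disjoint union $X\sqcup\bigsqcup_\lambda H_\lambda$; it may have loops and multiple edges. An edge labelled by a letter from the copy of $H_\lambda$ is called an \emph{$H_\lambda$-edge}. For $h\in H_\lambda$, let $\hd_{H_\lambda}(1,h)\in[0,\infty]$ be the least length of a path from $1$ to $h$ that uses no $H_\lambda$-edge with endpoints in $H_\lambda$.

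\begin{defn}[\cite{DGO}]
One writes $\Hl\h(G,X)$ if $\Gamma$ is hyperbolic and, for all $\lambda$ and $n$, only finitely many $h\in H_\lambda$ satisfy $\hd_{H_\lambda}(1,h)\le n$. If this holds for some $X$, the collection is \emph{hyperbolically embedded} in $G$, written $\Hl\h G$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{Osi16}}]\label{heah}
A group with an infinite proper hyperbolically embedded subgroup is acylindrically hyperbolic.
\end{thm}

\begin{lem}\label{ab}
Every acylindrically hyperbolic group has a quotient $G$ containing elements $a,b$ of infinite order such that $\{\langle a\rangle,\langle b\rangle\}\h G$.
\end{lem}

Here $G$ is the quotient by the maximal finite normal subgroup. It is acylindrically hyperbolic and has no non-trivial finite normal subgroups \cite[Lemma 3.9]{MO15} (see also \cite[Lemma 1]{MOerr}), so $a$ and $b$ are provided by \cite[Corollary 5.7]{Hull}. Note that $\langle a\rangle\cap\langle b\rangle=\{1\}$: every element $h$ of this intersection has $\hd_{\langle a\rangle}(1,h)\le 1$, so the intersection is a finite subgroup of $\langle a\rangle$.

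Finally, we need a special case of the bound on isolated components in \cite[Proposition 4.14]{DGO}.

\begin{lem}\label{polygon}
Let $\Hl\h(G,X)$. There is a constant $D$ with the following property. Consider a geodesic polygon in $\Gamma$ with at most five sides, one of which is an $H_\lambda$-edge going from $g$ to $gh$. If $\hd_{H_\lambda}(1,h)>D$, then the polygon contains another $H_\lambda$-edge with endpoints in $gH_\lambda$.
\end{lem}

\section{Small cancellation quotients of groups with tripod structures}

\begin{defn}
Let $S$ be a generating set of a group $G$ with $1\notin S$, and let $\T$ be a set of words of length at most $18$ representing $1$ in $G$. Suppose that to each $g\in G$ is assigned a word $\sigma(g)$ representing it, called its \emph{normal form}. We call $(S,\T,\sigma)$ a \emph{tripod structure} on $G$ if the following hold.
\begin{enumerate}
\item[(T1)] The word $\sigma(1)$ is empty, $\sigma(s)\equiv s$ for $s\in S$, and $\sigma(g^{-1})\equiv\sigma(g)^{-1}$ for $g\in G$.
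\item[(T2)] If $g_1g_2g_3=1$, then $\sigma(g_1)\sigma(g_2)\sigma(g_3)$ is freely equal to a conjugate of a word from $\T$.
\end{enumerate}
\end{defn}

For example, every group has the \emph{trivial} tripod structure, in which $S=G\setminus\{1\}$ and $\T$ consists of the words of length at most $3$ representing $1$.

\begin{lem}\label{freeprod}
If $(S_k,\T_k,\sigma_k)$ are tripod structures on groups $G_k$, then the free product $P=\ast_k G_k$ has a tripod structure $(\bigcup_k S_k,\bigcup_k\T_k,\sigma)$ in which $\sigma$ extends every $\sigma_k$.
\end{lem}

\begin{proof}
Let $\sigma(g)$ be the concatenation of the normal forms of the syllables of $g$. Then (T1) is clear. Consider the tree whose vertices are the elements of $P$ and the left cosets of the factors, each element being joined to the cosets containing it. The syllables of $g$ are read along the geodesic from $1$ to $g$.

If $g_1g_2g_3=1$, the vertices $1$, $g_1$, $g_1g_2$ span a possibly degenerate tripod in this tree. Reading along its legs, we obtain
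$$
\sigma(g_i)\equiv\sigma(u_i)\sigma(x_i)\sigma(u_{i+1})^{-1}\qquad (i \bmod 3),
$$
where $x_1,x_2,x_3$ lie in one factor and $x_1x_2x_3=1$. (The $x_i$ are trivial if the centre of the tripod is an element rather than a coset.) So $\sigma(g_1)\sigma(g_2)\sigma(g_3)$ is freely equal to a conjugate of $\sigma(x_1)\sigma(x_2)\sigma(x_3)$, and (T2) follows.
\end{proof}

The next proposition is all the small cancellation theory that we need.

\begin{prop}\label{SCQ}
Let $(S,\T,\sigma)$ be a tripod structure on a group $P$. Let $\R=\{y_iW_i\}_{i\in I}$, where $y_i\in S$ and $W_i$ is a normal form of length $120$. Assume that
\begin{enumerate}
\item[($\ast$)] if a letter $c$ occurs in some $W_i$, then $c\ne c^{-1}$, and there is no other occurrence of $c$ or $c^{-1}$ in the words $y_jW_j$, $j\in I$.
\end{enumerate}
Then every word $W$ of length $L$ representing $1$ in $P/\ll\R\rr$ is the boundary label of a diagram which has at most $2L/5$ faces labelled by words from $\R$, at most $3L$ faces labelled by words from $\T$, and no other faces.
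\end{prop}

\begin{proof}
Let $m$ be the least number such that $W=\prod_{j=1}^m f_jR_jf_j^{-1}$ in $P$ for some $f_j\in P$ and $R_j\in\R^{\pm1}$. Put
$$
V\equiv\prod_{j=1}^m\sigma(f_j)R_j\sigma(f_j)^{-1}.
$$
The word $V^{-1}W$ represents $1$ in $P$ and is a concatenation of $4m+L$ normal forms. By (T1) and (T2), the word $\sigma(g)\sigma(h)$ is freely equal to a conjugate of a word from $\T$ followed by $\sigma(gh)$. Applying this repeatedly, we see that $V^{-1}W$ is freely equal to a product of at most $4m+L$ conjugates of words from $\T$. Hence, by Lemma \ref{vK}(b), $W$ is the boundary label of a diagram $\Delta$ with at most $m$ $\R$-faces, at most $4m+L$ $\T$-faces, and no others. By Lemma \ref{vK}(a) and the choice of $m$, there are exactly $m$ $\R$-faces.

Call an edge of $\Delta$ \emph{special} if its label, or the inverse of its label, occurs in some $W_i$. Each $\R$-face has $120$ special edges. Suppose that a special edge $e$, labelled by $c$, has $\R$-faces on both sides. By ($\ast$) these faces are distinct, and reading around either of them starting with $e$ gives the same word $cU$, namely the only cyclic permutation of a word from $\R^{\pm1}$ that begins with $c$. Erasing $e$ merges them into one face labelled by $UU^{-1}$. Lemma \ref{vK}(a) now expresses $W$ in $P$ as a product of $m-2$ conjugates of words from $\R^{\pm1}$, contrary to the choice of $m$.

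Thus every special edge of an $\R$-face lies on a $\T$-face or on the boundary of $\Delta$. Therefore
$$
120m\le 18(4m+L)+L.
$$
This gives $m\le 19L/48\le 2L/5$ and $4m+L\le 3L$.
\end{proof}

\section{Constructing tripod structures}

To use Proposition \ref{SCQ} we need tripod structures with many long normal forms.

\begin{prop}\label{tripod}
Let $a,b$ be elements of infinite order in a group $G$ such that $\{\langle a\rangle,\langle b\rangle\}\h G$. Then there are a tripod structure $(S,\T,\sigma)$ on $G$ and an integer $M\ge 2$ such that:
\begin{enumerate}
\item[(a)] $S$ contains all non-trivial powers of $a$ and $b$;
\item[(b)] every word whose letters are alternately powers of $a$ and powers of $b$, all with exponents at least $M$, is a normal form.
\end{enumerate}
\end{prop}

Put $A=\langle a\rangle$ and $B=\langle b\rangle$, and choose $X$ with $\{A,B\}\h(G,X)$. We work in $\Gamma=\Gamma(G,X\sqcup A\sqcup B)$, with its path metric $\d$. Let $D$ be the constant from Lemma \ref{polygon}, and choose $M\ge2$ so that $\hd_A(1,a^j)>D$ and $\hd_B(1,b^j)>D$ whenever $|j|\ge M$. The $A$-edges and $B$-edges labelled by these powers are called \emph{long}. An interior vertex of a path is a \emph{corner} if the two edges of the path meeting there are a long $A$-edge and a long $B$-edge, in either order.

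\begin{lem}\label{corner}
Let $p_1$ and $p_2$ be geodesics from $f$ to $v$ and from $v$ to $g$ such that $v$ is a corner of $p_1p_2$. Let $r$ be a geodesic from a vertex $h$ to $g$. Suppose that either $h=g$ or all vertices of $r$ are at distance greater than $1$ from $v$. Then every geodesic $q$ from $f$ to $h$ passes through $v$.
\end{lem}

\begin{proof}
The long $A$-edge at the corner can be regarded as a side of the polygon $p_1p_2r^{-1}q^{-1}$, which then has at most five geodesic sides. By Lemma \ref{polygon}, the polygon contains another $A$-edge $e$ with endpoints in $vA$. Both endpoints of $e$ are within distance $1$ of $v$, so $e$ is not on $r$. Nor is it on $p_1p_2$: the second edge at the corner is a $B$-edge, and each remaining edge has an endpoint at distance at least $2$ from $v$. So $e$ is on $q$.

In the same way, $q$ contains a $B$-edge with endpoints in $vB$. The endpoints of these two edges are within distance $2$ of each other. Since $q$ is geodesic, the edges are consecutive, and their common vertex lies in $vA\cap vB=\{v\}$.
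\end{proof}

For $f,g\in G$, let $V(f,g)$ be the set of vertices which are corners of \emph{some} geodesic from $f$ to $g$. By Lemma \ref{corner} with $h=g$, these vertices lie in the interior of \emph{every} geodesic from $f$ to $g$. In particular, $V(f,g)$ is finite and linearly ordered by the distance from $f$. We have $V(g,f)=V(f,g)$ and $V(xf,xg)=xV(f,g)$ for $x\in G$. Moreover:
\begin{enumerate}
\item[(V1)] if $u$ and $w$ lie on one geodesic from $f$ to $g$, then $V(u,w)\subseteq V(f,g)$;
\item[(V2)] if $v$ precedes $u$ in $V(f,g)$, then $v\in V(f,u)$.
\end{enumerate}
Indeed, in (V1) any geodesic between $u$ and $w$ extends to a geodesic from $f$ to $g$. In (V2), a geodesic from $f$ to $g$ with a corner at $v$ later passes through $u$. Below we write $(g,h)_f=\frac12\big(\d(f,g)+\d(f,h)-\d(g,h)\big)$.

\begin{lem}\label{legs}
Let $f,g,h\in G$. Let $E$ and $E'$ consist of the points of $V(f,g)$ and $V(f,h)$, respectively, whose distance from $f$ is less than $(g,h)_f-1$. Then $E\cap E'$ is obtained from each of $E$ and $E'$ by removing at most the last point.
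\end{lem}

\begin{proof}
Suppose that $E$ is non-empty, and let $u$ be its last point. By the triangle inequality, every vertex of a geodesic from $h$ to $g$ is at distance at least $(g,h)_f$ from $f$, and hence at distance greater than $1$ from $u$. By Lemma \ref{corner}, $u$ lies on a geodesic from $f$ to $h$. By (V2) and (V1), the other points of $E$ belong to $V(f,u)\subseteq V(f,h)$, and so to $E'$. The same argument applies with $g$ and $h$ interchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tripod}]
Let $S=\{s\in G\setminus\{1\}\mid V(1,s)=\emptyset\}$. This set is closed under inversion and contains every $s$ with $\d(1,s)=1$. So it generates $G$, and (a) holds. Let $\T$ be the set of all words in $S$ of length at most $18$ representing $1$.

For $f\ne g$, list the points of $\{f\}\cup V(f,g)\cup\{g\}$ in order as $v_0,\ldots,v_n$. By (V1), a point of $V(v_{i-1},v_i)$ would be a point of $V(f,g)$ strictly between $v_{i-1}$ and $v_i$. Hence $v_{i-1}^{-1}v_i\in S$ for all $i$, and $v_0,\ldots,v_n$ is a path in $\Gamma(G,S)$. Denote it by $[f,g]$, and let $[f,f]$ be the trivial path. The label of $[f,g]$ depends only on $f^{-1}g$, and we define $\sigma(f^{-1}g)$ to be this label. Condition (T1) is immediate.

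To check (T2), take $f,g,h\in G$ and put $t=(g,h)_f$. Lemma \ref{legs} gives a common initial segment $I_f=E\cap E'$ of $V(f,g)$ and $V(f,h)$. Define $I_g$ and $I_h$ similarly. Since $(f,h)_g=\d(f,g)-t$, the set $I_f$ consists of the points $v\in V(f,g)$ with $\d(f,v)<t-1$, and $I_g$ consists of those with $\d(f,v)>t+1$, with at most one exception in each case. At most three points of $V(f,g)$ satisfy $|\d(f,v)-t|\le1$. So at most five points of $V(f,g)$ lie between $I_f$ and $I_g$.

It follows that $[f,g]$ consists of a leg running from $f$ through $I_f$, a middle part with at most six edges, and a leg running through $I_g$ to $g$. The other two sides decompose in the same way, and the closed path $[f,g][g,h][h,f]$ traverses each leg once in each direction. Its label is therefore freely equal to a conjugate of the label of the three middle parts, which belongs to $\T$.

Finally, read a word as in (b) along $A$-edges and $B$-edges of $\Gamma$, obtaining a path $p$ from $1$ to some $g$. Every interior vertex of $p$ is a corner. By Lemma \ref{corner} with $h=g$, two geodesics meeting at a corner form a geodesic, so $p$ is geodesic by induction on its length. Thus $V(1,g)$ is exactly the set of interior vertices of $p$, and the word is $\sigma(g)$.
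\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Add the free group of rank $2$ to the family, so that any common quotient is $2$-generated. By Lemma \ref{ab}, after passing to quotients we may assume that Proposition \ref{tripod} applies to each $G_k$, $k\ge1$. Let $a_k$, $b_k$, $M_k$ and $S_k$ be the corresponding data. Give an infinite cyclic group $K=\langle z\rangle$ its trivial tripod structure, and let $(S,\T,\sigma)$ be the tripod structure on
$$
P=K\ast G_1\ast G_2\ast\cdots
$$
provided by Lemma \ref{freeprod}. Thus $S=X\sqcup(K\setminus\{1\})$, where $X=\bigcup_{k\ge1}S_k$. Each word from $\T$ has either all its letters in $X$ or all its letters in $K$.

Remove from $X$ all powers $a_k^j$ and $b_k^j$ with $|j|\ge M_k$, $k\ge 1$, and add $z$. The resulting set is countable, and it generates $P$ because it still contains all $a_k$ and $b_k$. Enumerate it as $y_1,y_2,\ldots$. For $k,i\ge1$, put
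$$
W_{k,i}\equiv a_k^{n+1}b_k^{n+1}a_k^{n+2}b_k^{n+2}\ldots a_k^{n+60}b_k^{n+60},\qquad n=M_k+60i,
$$
where each power is a single letter. This is a normal form of length $120$. The letters of all these words and their inverses are pairwise distinct and are different from all $y_j$. So $\R=\{y_iW_{k,i}\mid k,i\ge1\}$ satisfies ($\ast$). Let $Q=P/\ll\R\rr$. For each $k$, the image of $G_k$ in $Q$ contains every $y_i$, so $Q$ is a quotient of $G_k$.

By Proposition \ref{SCQ}, a word of length at most $2$ representing $1$ in $Q$ bounds a diagram with no $\R$-faces, and hence represents $1$ in $P$. So $S\cup\{1\}$ embeds in $Q$, and we may regard $K$ as an infinite proper subgroup of $Q$. By Theorem \ref{heah}, it remains to show that $K\h(Q,X)$.

Apart from loops labelled by $1$, the graph $\Gamma(Q,X\sqcup K)$ is $\Gamma(Q,S)$, which is hyperbolic by Proposition \ref{SCQ} and Theorem \ref{iso}. Now suppose that $j\ne0$ and $\hd_K(1,z^j)=\ell<\infty$. Closing up a path that realizes this distance by the $K$-edge from $z^j$ to $1$, we get a closed path of length $\ell+1$ in $\Gamma(Q,S)$. Let $\Delta$ be the diagram given by Proposition \ref{SCQ} for its label. Map the vertices of $\Delta$ to $Q$ in accordance with the labels, so that the boundary goes to our closed path.

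Give an oriented edge of $\Delta$ weight $t$ if it is labelled by $z^t$ and its endpoints are mapped to $K$, and weight $0$ otherwise. Reversing an edge changes the sign of its weight, so the total weight of the boundary, which is $\pm j$, is the sum of the total weights of the faces. A $\T$-face has total weight $0$: either all its edges have weight $0$, or their weights are the exponents in a word in $K$ representing $1$. An $\R$-face has total weight $0$ or $\pm1$, since its label has at most one letter from $K$, namely $z^{\pm1}$. Therefore $|j|\le 2(\ell+1)/5$. Thus each $\ell$ allows only finitely many $j$, and $K\h(Q,X)$.
\end{proof}

\end{document}
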